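\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Dlog}{\underline D_{\log}}
\newcommand{\Uw}{\mathcal U_w}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\dist}{dist}
\renewenvironment{abstract}{\small\noindent\textbf{\abstractname.}\enspace\ignorespaces}{\par}

\title{Density criteria for universal weighted sampling of\\ positive and Ritt operator orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

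\begin{document}
\maketitle

\begin{abstract}
We determine all weighted sampling designs that preserve exact observability for every positive operator. They are the designs with an atom at time zero, at most linear cumulative mass, and infinite effective logarithmic density. For positive systems with frame condition number at most $\kappa$, we prove a density theorem of Beurling type: it suffices that the effective density exceed
$D_\kappa=\bigl(2\log\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\bigr)^{-1}$.
This constant is optimal for every $\kappa>1$. It grows like $\sqrt\kappa/4$, although specially chosen times are known to need only a density of order $\log\kappa$. The proof rests on a sharp bound for the number of real zeros of a vector valued exponential sum, which is independent of the number of terms and of the number of observation channels. Finally, the characterization extends beyond normal operators. An integer design that works for all positive systems also works for every exactly observable Ritt operator, once finitely many initial times are added.
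\end{abstract}

\section{Introduction}

In dynamical sampling, an unknown vector is reconstructed from partial measurements of its orbit. Suppose that the measurements at all nonnegative integer times determine the vector stably. One then wants to know which smaller sets of times, with which weights, still do so. The times are often imposed in advance and the evolution is only partly known, so a useful answer should be expressed in terms of the times and weights alone. The survey \cite{ACKM} describes the subject and its relation to frame theory.

Frames generated by one orbit of a normal operator are described by Carleson's interpolation condition \cite{ACMT,ACCMP}. Their unweighted subfamilies were studied in \cite{CHPS,KM}. For positive spectra, Krishtal and Miller \cite{KMblock} characterized the unweighted sampling sets that have a natural density, and Oussa \cite[Theorem~3.1]{Oussa} those of bounded local multiplicity. Sufficient conditions for finitely generated sectorial frames appear in \cite{KMM}, and unweighted sets common to all positive systems are considered in \cite{WuDensity}.

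Weights allow much sparser sampling. Wu \cite{WuUniversal} showed that, as $\kappa\to\infty$, the least logarithmic density of a design valid for all positive systems of condition number at most $\kappa$ is asymptotic to $\pi^{-2}\log\kappa$. Designs valid for every $\kappa$ need a superlogarithmic number of times, and every superlogarithmic bound can be met. Optimal counts for one fixed system are obtained in \cite{WuOptimal}. In these theorems the sampling times are constructed. For prescribed times, \cite{WuUniversal} gives a complete criterion only for tight frames. Beyond that case it gives a necessary counting condition, which is shown not to be sufficient \cite[Appendix~C]{WuUniversal}, and a sufficient condition of M\"untz type, which is shown not to be necessary \cite[Appendix~A]{WuUniversal}.

For bandlimited functions, the corresponding questions are answered by the density theorems of Beurling \cite{Beurling} and Landau \cite{Landau}, and by Ortega-Cerd\`a's description of sampling measures \cite{OC}. Density theorems for shift invariant spaces with totally positive generators of Gaussian type were obtained by counting zeros in \cite{GRS}. Our aim is to prove theorems of this kind for operator orbits. Here the observations are vector valued, so that zeros do not produce sign changes, and the spectrum may be continuous and of infinite multiplicity.

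We use the framework of \cite{WuUniversal}. Let $H,Y$ be separable complex Hilbert spaces. A \emph{system} is a pair $A\in\mathcal B(H)$, $C\in\mathcal B(H,Y)$ whose Gramian
\[
 S=\sum_{n\geq0}(A^n)^*BA^n,\qquad B=C^*C,
\]
is bounded and boundedly invertible. Equivalently, the vectors $(A^*)^nC^*e_j$ form a frame, where $(e_j)$ is an orthonormal basis of $Y$. We write $\cond(S)=\|S\|\|S^{-1}\|$, and call the system \emph{positive} if $A\geq0$. A \emph{design} is a measure $\mu=\sum_tw_t\delta_t$ with positive finite weights and locally finite support in $[0,\infty)$. Put
\[
 \langle G_\mu x,x\rangle=\sum_tw_t\|CA^tx\|^2,\qquad
 M_\mu(R)=\mu([0,R]),\qquad w_0=\mu(\{0\}).
\]
The design \emph{samples} the system if $\alpha I\leq G_\mu\leq\beta I$ for some $0<\alpha\leq\beta<\infty$. It belongs to $\Uw(\kappa)$ if this holds, with common $\alpha$ and $\beta$, for all positive systems with $I\leq S\leq\kappa I$. The designs in $\Uw=\bigcap_\kappa\Uw(\kappa)$ are called \emph{fully universal}.

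A set $X\subset(0,\infty)$ is \emph{$\delta$-separated} if $|\log(t/t')|\geq\delta$ for distinct $t,t'\in X$, and \emph{separated} if this holds for some $\delta>0$. Its lower logarithmic density is
\[
 \Dlog(X)=\liminf_{\ell\to\infty}\,\inf_{R\geq1}\frac{\#(X\cap(R,e^\ell R])}{\ell}.
\]
We say that $\mu$ \emph{charges} $X\subset[1,\infty)$ if, for some $\delta>0$, the set $X$ is $2\delta$-separated and $\inf_{t\in X}\mu([t,e^\delta t])/t>0$. In the spirit of \cite{OC}, we define the \emph{effective density}
\[
 d(\mu)=\sup\{\Dlog(X):\mu\text{ charges }X\}.
\]
It ignores times of negligible weight and counts a shrinking cluster of times only once. If the positive sampling times form a separated set $T\subset[1,\infty)$ and $w_t\asymp t$ on $T$, then $d(\mu)=\Dlog(T)$.

Our first main result, Theorem~\ref{thm:full}, identifies all fully universal designs:
\begin{equation}\label{eq:main}
 \mu\in\Uw\quad\Longleftrightarrow\quad
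 w_0>0,\quad M_\mu(R)=O(R),\quad d(\mu)=\infty.
\end{equation}
A locally finite set containing zero is therefore the support of such a design exactly when it has separated subsets of arbitrarily large lower logarithmic density. It also follows that the M\"untz hypothesis in \cite[Proposition~A.1]{WuUniversal} can be deleted; see Corollaries~\ref{cor:support} and~\ref{cor:muntz}.

The second main result gives the exact sufficient density for each bound on the condition number. For $\kappa>1$, set
\[
 h_\kappa=2\log\frac{\sqrt\kappa+1}{\sqrt\kappa-1},\qquad D_\kappa=\frac1{h_\kappa}.
\]
By Theorem~\ref{thm:sufficient}, every design with $w_0>0$, $M_\mu(R)=O(R)$ and $d(\mu)>D_\kappa$ belongs to $\Uw(\kappa)$. No smallness condition is imposed on the gaps. By Theorem~\ref{thm:sharp}, there are separated sets of integers, with density arbitrarily close to $D_\kappa$, on which no choice of weights works. Since $D_\kappa\sim\sqrt\kappa/4$, the density at which \emph{every} set succeeds is exponentially larger than the density at which \emph{some} set succeeds. For functions bandlimited to an interval, these two densities coincide. For a fixed $\kappa$, we do not classify the designs with $d(\mu)\leq D_\kappa$.

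The constant $D_\kappa$ comes from a zero counting theorem. Suppose that $L$ is selfadjoint with spectrum in $[\lambda_-,\lambda_+]\subset(0,\infty)$ and that $\int_0^\infty e^{-tL}Be^{-tL}\,dt$ has condition number at most $\kappa$. Corollary~\ref{cor:zeros} states that
\begin{equation}\label{eq:zeros}
 \#\{t\in\mathbb R:Ce^{-tL}x=0\}\leq D_\kappa\log(\lambda_+/\lambda_-),\qquad x\neq0.
\end{equation}
Descartes' rule bounds this number by the number of eigenvalues minus one. The bound \eqref{eq:zeros} involves no dimension, and it is sharp for every number of zeros.

The third main result removes normality. An operator is a \emph{Ritt operator} if it is power bounded and $\sup_nn\|A^n(I-A)\|<\infty$; its powers are the discrete counterpart of a bounded analytic semigroup. This class contains the positive contractions and the normal operators with spectrum in the logarithmic sectors of \cite{WuUniversal}. Theorem~\ref{thm:ritt} shows that an integer design with $w_0>0$ satisfies \eqref{eq:main} if and only if it samples every Ritt system after finitely many initial times are added. There is no analogue of $D_\kappa$ in this setting: already for normal operators in a sector, no finite density is sufficient when $\kappa$ is large (Remark~\ref{rem:sharp}).

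For positive operators, we combine the states $A^tx$ at the given times into approximate eigenvectors, which the Stein identity forces to be visible. The main step is a pointwise inequality for exponential sums, Proposition~\ref{prop:key}. We deduce it from the Gelfand--Tsetlin form of the Harish-Chandra--Itzykson--Zuber integral \cite{HC,IZ,Bar} and the FKG inequality \cite{FKG}. Related uses of this integral and of correlation inequalities can be found in \cite{KT,CCPS}. The necessity in \eqref{eq:main} adapts the dimension and cluster arguments of \cite[Theorems~3.6 and~C.3]{WuUniversal}. The proof for Ritt operators is independent of the proof for positive operators. A Taylor remainder of high order is close to a Laplace transform, so samples in time can be converted into samples of the resolvent, and these are handled by Hardy space methods.

Section~\ref{sec:prelim} contains two elementary reductions. Section~\ref{sec:signs} proves the inequality for exponential sums and the bound \eqref{eq:zeros}. Section~\ref{sec:critical} determines the sufficient density for fixed $\kappa$, and Section~\ref{sec:full} proves \eqref{eq:main}. Ritt operators are treated in Section~\ref{sec:ritt}.

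\section{Mass bounds and separated sampling sets}
\label{sec:prelim}

This section reduces the sampling problem to a lower estimate on separated sets. Write $\mathbb N_0=\{0,1,\ldots\}$. The letters $c,K$ denote positive constants that may change between occurrences, and $u\lesssim v$ means $u\leq Kv$.

Every system satisfies the Stein identity $B=S-A^*SA$. Also $A^n\to0$ strongly, because $\langle SA^nx,A^nx\rangle$ is the tail of a convergent series. For a positive system, it follows that $0\leq A\leq I$ and that $L=-\log A$ is an injective nonnegative selfadjoint operator on $H_+=(\ker A)^\perp$. We denote its spectral measure by $E_L$ and extend functions of $L$ by zero on $\ker A$. We put $A^0=I$ and $y(t)=CA^tx$.

The first lemma is contained in \cite[Section~2]{WuUniversal}. We include a short proof.

\begin{lemma}\label{lem:mass}
If $\mu\in\Uw(\kappa)$, then $w_0>0$ and $M_\mu(R)=O(R)$. If $M_\mu(R)=O(R)$, then $G_\mu\leq K\|S\|I$ for every positive system, with $K$ depending only on $\mu$.
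\end{lemma}

\begin{proof}
For the first assertion, test the scalar systems with $C=(1-A^2)^{1/2}$ and $A=0$ or $A=e^{-1/R}$. For the second, note that
\[
 \int_0^\infty\|CA^tv\|^2\,dt=\int_0^1\langle SA^sv,A^sv\rangle\,ds\leq\|S\|\|v\|^2 .
\]
For $\tau=2^j$, $j\geq0$, we have
\begin{equation}\label{eq:sobolev}
 \tau\sup_{[\tau,2\tau]}\|y\|^2\leq2\int_\tau^{2\tau}\|y\|^2\,dt+2\tau^2\int_\tau^{2\tau}\|y'\|^2\,dt.
\end{equation}
The last integral is at most $\|S\|\|LA^\tau x\|^2$, and $\sum_j4^j\lambda^2e^{-2^{j+1}\lambda}$ is bounded for $\lambda>0$. Summing over $j$ controls the times $t\geq1$. On $[0,1]$, use $\|y(t)\|^2\leq\|S\|\|x\|^2$.
\end{proof}

Call $T\subset[1,\infty)$ a \emph{$(\delta,D,K_0)$-set} if it is $\delta$-separated and
\begin{equation}\label{eq:count}
 \#(T\cap(R,e^\ell R])\geq D\ell-K_0,\qquad R\geq1,\quad\ell\geq0.
\end{equation}

\begin{lemma}\label{lem:select}
Let $0<D<d(\mu)$. There are $\delta,K_0,K>0$ such that, for every function $F:\supp\mu\to[0,\infty)$, some $(\delta,D,K_0)$-set $T\subset\supp\mu$ satisfies
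$\sum_{t\in T}tF(t)\leq K\int F\,d\mu$.
\end{lemma}

\begin{proof}
Let $\mu$ charge $X$ with parameter $\delta$, where $\Dlog(X)>D$. Then $X$ satisfies \eqref{eq:count} with some constant. For each $t\in X$, select a point of $\supp\mu\cap[t,e^\delta t]$ at which $F$ is least. The selected points are $\delta$-separated and satisfy \eqref{eq:count} with the constant increased by $D\delta$. The estimate follows from $\mu([t,e^\delta t])\geq ct$.
\end{proof}

We shall take $F=\|y\|^2$. The set $T$ then depends on $x$, so our lower estimates must depend on $T$ only through $\delta$, $D$ and $K_0$.

\section{A rule of signs for vector valued observations}
\label{sec:signs}

Fix real numbers $t_1<\cdots<t_n$, and let $V_p$ be the real span of $e^{-t_1\lambda},\ldots,e^{-t_p\lambda}$. By Rolle's theorem, a nonzero element of $V_p$ has at most $p-1$ real zeros, counted with multiplicity. We first study the elements with the maximal number of zeros, and then combine them into one inequality.

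\subsection{Exponential determinants}

Let $\mathcal P$ be the Gelfand--Tsetlin polytope of arrays $(\tau^{(i)}_j)_{1\leq j\leq i\leq n}$ with top row $\tau^{(n)}_j=t_j$ and
$\tau^{(i+1)}_j\leq\tau^{(i)}_j\leq\tau^{(i+1)}_{j+1}$.
Let $\sigma_i$ be the sum of the $i$th row, with $\sigma_0=0$, and put
\[
 \mathcal I_n(z)=\int_{\mathcal P}\exp\Bigl(-\sum_{i=1}^nz_i(\sigma_i-\sigma_{i-1})\Bigr)\,d\tau,\qquad z\in\mathbb R^n.
\]
The integral is over the entries below the top row, and $\mathcal I_1(z)=e^{-t_1z}$. We write $\mathcal I_p$ for the function built from $t_1,\ldots,t_p$. The classical identity
\[
 \det(e^{-t_jz_i})_{i,j=1}^n=\mathcal I_n(z)\prod_{i<j}(z_i-z_j)
\]
(see \cite{HC,IZ,Bar}) follows by induction: extract $e^{-t_jz_n}$ from column $j$, subtract consecutive columns, and write the differences as integrals. Hence $\mathcal I_n$ is positive and symmetric, and for every set $Z$ of $n-1$ real points,
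\begin{equation}\label{eq:fZ}
 \mathcal I_n(\lambda,Z)\prod_{z\in Z}(\lambda-z)\in V_n .
\end{equation}

\begin{lemma}\label{lem:I}
\begin{enumerate}
\item For $i\neq j$, we have $\partial_i\partial_j\log\mathcal I_n\leq0$ on $\mathbb R^n$.
\item Let $0\leq p\leq n-1$, and let $z_1,\ldots,z_p$ be distinct points of $Z$, all smaller than $\lambda$. Then
\[
 t_1\leq-\partial_\lambda\log\mathcal I_n(\lambda,Z)\leq t_{n-p}+\sum_{i=1}^p\frac1{\lambda-z_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the integrand to a probability density on $\mathcal P$. Since $\sigma_n$ is constant,
\[
 -\partial_1\log\mathcal I_n=\mathbb E\sigma_1\in[t_1,t_n],\qquad
 \partial_1\partial_n\log\mathcal I_n=-\operatorname{Cov}(\sigma_1,\sigma_{n-1}).
\]
The FKG inequality \cite{FKG} states that increasing functions on a finite distributive lattice have nonnegative covariance for every probability $\pi$ satisfying $\pi(u\vee v)\pi(u\wedge v)\geq\pi(u)\pi(v)$. The polytope $\mathcal P$ is closed under coordinatewise maxima and minima, and the logarithm of our density is affine. The inequality therefore applies to the intersection of $\mathcal P$ with a fine grid, and in the limit to $\mathcal P$. Both $\sigma_1$ and $\sigma_{n-1}$ are increasing. By symmetry, this proves (1). The first formula proves (2) for $p=0$.

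For $p\geq1$, put $Z'=Z\setminus\{z_1\}$. Let $f\in V_n$ and $g\in V_{n-1}$ be the functions \eqref{eq:fZ} associated with $Z$ and $Z'$. Their quotient is
\[
 Q(\lambda)=(\lambda-z_1)\frac{\mathcal I_n(\lambda,Z)}{\mathcal I_{n-1}(\lambda,Z')}.
\]
For real $a$, the nonzero function $f-ag=(Q-a)g$ has at most $n-1$ zeros, and $g$ has $n-2$. Thus $Q$ is injective. It changes from negative to positive at $z_1$, so it is increasing. For $\lambda>z_1$, the inequality $(\log Q)'\geq0$ reads
\[
 -\partial_\lambda\log\mathcal I_n(\lambda,Z)\leq-\partial_\lambda\log\mathcal I_{n-1}(\lambda,Z')+\frac1{\lambda-z_1}.
\]
Induction on $p$ completes the proof.
\end{proof}

Beyond its last zero, a function of the form \eqref{eq:fZ} is close to its slowest exponential term.

\begin{lemma}\label{lem:tail}
Let $0\neq f\in V_n$ have $n-1$ distinct zeros in $(-\infty,z]$. Then $f(\lambda)=ae^{-t_1\lambda}g(\lambda)$, where $a\neq0$ is the coefficient of $e^{-t_1\lambda}$ and
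\[
 1-\frac1{\lambda-z}\sum_{j=2}^n\frac1{t_j-t_1}\leq g(\lambda)\leq1,\qquad\lambda>z.
\]
\end{lemma}

\begin{proof}
The bound on the number of zeros gives $a\neq0$. Write $g=1+\sum_{j\geq2}a_je^{-r_j\lambda}$, where $r_j=t_j-t_1$. If $n=1$, then $g=1$. Otherwise, Rolle's theorem places all $n-2$ possible zeros of $g'$ between the zeros of $g$. Hence $g$ increases from $0$ to $1$ to the right of its last zero. The function $g_1=g+g'/r_n$ has the same form with one term fewer, and it has $n-2$ distinct zeros in $(-\infty,z]$. Since $1-g=1-g_1+g'/r_n$, induction gives
$\int_z^\infty(1-g)\leq\sum_{j\geq2}1/r_j$.
The claim follows because $1-g$ is nonnegative and decreasing on $[z,\infty)$.
\end{proof}

\subsection{A quadratic inequality and the number of zeros}

Let $1\leq N\leq n$. Choose nodes $\xi_0<\cdots<\xi_N$ and a set $\Xi$ of $n+1$ real points that contains them. For $1\leq k\leq N$, put
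\[
 \omega(\lambda)=\prod_{z\in\Xi}(\lambda-z),\quad
 q_k(\lambda)=(\lambda-\xi_{k-1})(\lambda-\xi_k),\quad
 d_k=\xi_k-\xi_{k-1},\quad
 Z_k=\Xi\setminus\{\xi_{k-1},\xi_k\}.
\]
Let $J_k=c_k\mathcal I_n(\,\cdot\,,Z_k)$, where the constants $c_k>0$ satisfy $J_k(\xi_k)=J_{k+1}(\xi_k)$ for $k<N$. They are determined up to a common factor. Set
\[
 f_k=\frac{\omega J_k}{q_k},\qquad J=\max_kJ_k.
\]
By \eqref{eq:fZ}, each $f_k$ belongs to $V_n$.

\begin{proposition}\label{prop:key}
We have $J=J_k$ on $[\xi_{k-1},\xi_k]$, $J=J_1$ on $(-\infty,\xi_0]$, and $J=J_N$ on $[\xi_N,\infty)$. For every real $\lambda$,
\begin{equation}\label{eq:key}
 \sum_{k=1}^Nd_kq_k(\lambda)f_k(\lambda)^2\leq
 \Psi(\lambda):=\frac{(\xi_N-\xi_0)\,\omega(\lambda)^2J(\lambda)^2}{(\lambda-\xi_0)(\lambda-\xi_N)}.
\end{equation}
In particular, the left side is nonpositive on $[\xi_0,\xi_N]$.
\end{proposition}

\begin{proof}
The set $Z_{k+1}$ arises from $Z_k$ by replacing $\xi_{k+1}$ with the smaller point $\xi_{k-1}$. By Lemma~\ref{lem:I}(1), the quotient $J_{k+1}/J_k$ is nondecreasing. It equals one at $\xi_k$, which proves the assertions about $J$.

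By continuity, we may assume that $\lambda$ is not a node. The left side of \eqref{eq:key} equals $\omega^2\sum_kJ_k^2d_k/q_k$. A factor $d_k/q_k(\lambda)$ is negative only if $\lambda\in(\xi_{k-1},\xi_k)$, and then $J_k(\lambda)=J(\lambda)$. The sum therefore does not decrease when every $J_k$ is replaced by $J$. It then telescopes, because
$d_k/q_k=(\lambda-\xi_k)^{-1}-(\lambda-\xi_{k-1})^{-1}$.
\end{proof}

\begin{theorem}\label{thm:signs}
Let $L$ be selfadjoint with spectrum in $[\xi_0,\xi_n]$, where $\xi_0<\cdots<\xi_n$, and let $C$ be bounded. Suppose that
\[
 \langle(L-\xi_{k-1})(L-\xi_k)v,v\rangle>0,\qquad0\neq v\in\ker C,\quad1\leq k\leq n.
\]
Then, for $x\neq0$, the function $t\mapsto Ce^{-tL}x$ vanishes at no more than $n-1$ real points.
\end{theorem}

\begin{proof}
Suppose that it vanishes at $t_1<\cdots<t_n$, and apply Proposition~\ref{prop:key} with $N=n$. The vectors $v_k=f_k(L)x$ lie in $\ker C$, and the spectral theorem gives
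$\sum_kd_k\langle q_k(L)v_k,v_k\rangle\leq0$.
Thus every $v_k$ is zero. Since $f_k$ has no zero in $[\xi_{k-1},\xi_k]$, we obtain $x=0$.
\end{proof}

For $h>0$, put $p_h(z)=(z-e^{h/2})(z-e^{-h/2})=z^2-2z\cosh(h/2)+1$. Since $\cosh(h_\kappa/2)=(\kappa+1)/(\kappa-1)$, we have
\begin{equation}\label{eq:ph}
 (\kappa-1)p_{h_\kappa}(z)=\kappa(z-1)^2-(z+1)^2.
\end{equation}
If $L$ is bounded with spectrum in the open right half-plane, we call
$S_c=\int_0^\infty e^{-tL^*}Be^{-tL}\,dt$ the \emph{continuous Gramian} of $(L,C)$.

\begin{corollary}\label{cor:zeros}
Let $0<\lambda_-I\leq L\leq\lambda_+I$ and $I\leq S_c\leq\kappa I$, where $\kappa>1$. Then \eqref{eq:zeros} holds.
\end{corollary}

\begin{proof}
The identity $LS_c+S_cL=B$ gives
$(L+s)S_c(L+s)-(L-s)S_c(L-s)=2sB$ for $s>0$.
If $0\neq v\in\ker C$, it follows that $\|(L+s)v\|^2\leq\kappa\|(L-s)v\|^2$. By \eqref{eq:ph}, $\langle p_{h_\kappa}(L/s)v,v\rangle\geq0$. Since $\langle Lv,v\rangle>0$, we get $\langle p_h(L/s)v,v\rangle>0$ for $0<h<h_\kappa$. Let $n$ be the least integer exceeding $D_\kappa\log(\lambda_+/\lambda_-)$. Choose $0<h<h_\kappa$ with $\lambda_-e^{nh}\geq\lambda_+$, and apply Theorem~\ref{thm:signs} with $\xi_k=\lambda_-e^{kh}$.
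\end{proof}

\section{The sufficient density under a fixed condition number bound}
\label{sec:critical}

We now allow the spectrum of $L$ to fill $(0,\infty)$. The function $\Psi$ in \eqref{eq:key} is positive outside $[\xi_0,\xi_N]$, and the task is to make it small there. This is possible when the times are denser than the nodes. We then construct systems showing that the resulting density cannot be lowered.

\subsection{Sufficiency}

The first lemma is a quantitative form of the hypothesis in Theorem~\ref{thm:signs}. It is an estimate of Hautus type, in the sense of \cite{RW}.

\begin{lemma}\label{lem:cells}
Let $\kappa>1$ and $0<h<h_\kappa$. There are $\epsilon,K>0$ and a sequence $s_0>s_1>\cdots>0$, with $\kappa e^{-2s_1}\leq1/4$ and $s_k/s_{k+1}=e^h$ for all large $k$, such that every positive system with $I\leq S\leq\kappa I$ satisfies
\begin{equation}\label{eq:cells}
 \epsilon s_k^2\|v\|^2\leq\langle(L-s_k)(L-s_{k+1})v,v\rangle+Ks_k\|Cv\|^2,
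 \qquad k\geq0,\quad v\in\operatorname{Dom}(L^2)\subset H_+.
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ and $\alpha=e^{-s}$, the Stein identity gives
\begin{align*}
 (1-\alpha^2)B&=(I-\alpha A)S(I-\alpha A)-(A-\alpha)S(A-\alpha)\\
 &\geq(I-\alpha A)^2-\kappa(A-\alpha)^2
 =(1-\alpha^2)(I-A^2)-(\kappa-1)(A-\alpha)^2.
\end{align*}
Since $|e^{-\lambda}-e^{-s}|\leq|\lambda-s|$, we obtain $\|Cv\|^2\geq\langle\psi_s(L)v,v\rangle$, where
\[
 \psi_s(\lambda)=1-e^{-2\lambda}-\frac{(\kappa-1)(\lambda-s)^2}{1-e^{-2s}}.
\]
By $1-e^{-2\lambda}\geq2\lambda-2\lambda^2$ and \eqref{eq:ph},
\[
 \frac{\psi_s(sz)}s\geq-\frac{\kappa-1}2p_{h_\kappa}(z)-o(1)(1+z^2),\qquad s\downarrow0,
\]
uniformly for $z\geq0$. With $\theta=\cosh(h/2)/\cosh(h_\kappa/2)<1$, we have $p_h-\theta p_{h_\kappa}=(1-\theta)(1+z^2)$. Hence there is $s_*>0$ such that
\[
 p_h(z)+\frac{2\theta}{\kappa-1}\,\frac{\psi_s(sz)}s\geq\frac{1-\theta}2,\qquad z\geq0,\quad0<s\leq s_*.
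\]
Multiplying by $s^2$ proves \eqref{eq:cells} for consecutive points of the sequence $s_*e^{-jh}$, $j\geq0$.

Choose $s^*>s_*$ with $\kappa e^{-2s^*}<1/4$. There are $c,K>0$ such that $\psi_s(\lambda)\geq2c-K(\lambda-s)^2$ for $s\in[s_*,s^*]$ and $\lambda\geq0$. If $Kd^2\leq c$, then
$K(\lambda-s-d)(\lambda-s+d)+\psi_s(\lambda)\geq c$.
A sufficiently fine partition of $[s_*,s^*]$ therefore supplies the remaining points.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\kappa>1$, and let $T$ be a $(\delta,D,K_0)$-set with $D>D_\kappa$. Every positive system with $I\leq S\leq\kappa I$ satisfies
\[
 \|x\|^2\leq K\Bigl(\|Cx\|^2+\sum_{t\in T}t\|CA^tx\|^2\Bigr),\qquad x\in H,
\]
where $K$ depends only on $\kappa,\delta,D,K_0$.
\end{proposition}

\begin{proof}
Choose $h$ with $1/D<h<h_\kappa$, and take $(s_k)$ from Lemma~\ref{lem:cells}. Then $s_k\asymp e^{-kh}$, and the ratios $s_{k+1}/s_k$ lie in a compact subset of $(0,1)$. Let $\rho\geq\max\{1,s_0\}$ and $N\geq2$ be parameters. Implied constants, and $c$, depend only on $\kappa,\delta,D,K_0$. Dependence on $\rho$ or $N$ is shown by a subscript.

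Fix $r\geq0$. Put $\xi_k=s_{r+N-k}/s_r$ for $0\leq k\leq N$, so that $\xi_N=1$. Let $t_1<t_2<\cdots$ be the points of $s_rT$ that exceed $\rho$. By separation and \eqref{eq:count},
\begin{equation}\label{eq:config}
 \rho<t_i\leq\rho e^{(i+K_0)/D},\qquad t_{i+1}\geq e^\delta t_i,\qquad\xi_k\asymp e^{-(N-k)h}.
\end{equation}
Apply Proposition~\ref{prop:key} with $n=N+1$, the times $t_1,\ldots,t_n$, and $\Xi=\{0,\xi_0,\ldots,\xi_N\}$.

\smallskip
\noindent\emph{Estimate to the right of the nodes.}
Put $\xi_-=(\xi_{N-2}+\xi_{N-1})/2$ and $\xi_+=(\xi_{N-1}+1)/2$. The $n-1$ zeros of $f_N$ are at most $\xi_{N-2}$, and $\xi_--\xi_{N-2}\geq c$. Also $\sum_{j\geq2}(t_j-t_1)^{-1}\lesssim1/\rho$. If $\rho$ is large, independently of $N$ and $r$, Lemma~\ref{lem:tail} allows us to fix the common factor of the $c_k$ so that
\[
 \tfrac12e^{-t_1(\lambda-\xi_+)}\leq f_N(\lambda)\leq e^{-t_1(\lambda-\xi_+)},\qquad\lambda\geq\xi_-.
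\]
In particular, $f_N\geq1/2$ on $[\xi_-,\xi_+]$ and $f_N(1)\leq1$. For $\lambda\geq1$, we have $\omega J=q_Nf_N$ and $\lambda-\xi_+\geq c\lambda$. Thus
\begin{equation}\label{eq:right}
 \Psi(\lambda)\leq\lambda^2f_N(\lambda)^2\leq\lambda^2e^{-c\rho\lambda}\lesssim\frac1{\rho^3\lambda},\qquad\lambda\geq1.
\end{equation}

\smallskip
\noindent\emph{Estimate to the left of the nodes.}
Let $\lambda\in(\xi_{k-1},\xi_k)$. The set $Z_k$ has $k$ points below $\lambda$, namely $0,\xi_0,\ldots,\xi_{k-2}$. The sum of $z/(\lambda-z)$ over these points is bounded by an integer $m$ that depends only on the sequence $(s_k)$. Apply Lemma~\ref{lem:I}(2) to $p=\max\{k-m,0\}$ of these points. If $p>0$, then $\sum_{i\leq p}\lambda/(\lambda-z_i)\leq p+m=k$. In all cases,
\[
 0<-(\log J)'(\lambda)\leq\frac k\lambda+t_{N+1-k+m}.
\]
The same bound holds on $(0,\xi_0)$ with $k=0$. We integrate over $(0,1)$ and use
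$\sum_{k=1}^Nk\log(\xi_k/\xi_{k-1})=-\sum_{j=0}^N\log\xi_j$.
By \eqref{eq:config}, this gives
\[
 \log\Bigl(\frac{J(0)}{J(1)}\prod_{j=0}^N\xi_j\Bigr)
 \leq\sum_{k=0}^N\xi_kt_{N+1-k+m}
 \lesssim\rho\sum_{i\geq0}e^{-i(h-1/D)}\lesssim\rho.
\]
This is the step that uses $D>1/h$. Moreover, $J(1)=f_N(1)\prod_{j\leq N-2}(1-\xi_j)^{-1}\lesssim1$. Since $J$ is decreasing, we obtain
\begin{equation}\label{eq:left}
 \Psi(\lambda)\leq\frac{\lambda^2}{\xi_0}\Bigl(J(0)\prod_{j=0}^N\xi_j\Bigr)^2\leq K_\rho\lambda,\qquad0<\lambda\leq\xi_0,
\end{equation}
with $K_\rho$ independent of $N$.

\smallskip
\noindent\emph{Summation over the scales.}
Let $x\in H_+$, $v_k=f_k(L/s_r)x$, and $T_r=\{t_1/s_r,\ldots,t_n/s_r\}\subset T$. The coefficients of the $f_k$ depend continuously on the times and nodes. For fixed $\rho$ and $N$, these range over a compact set of configurations, independent of $r$ and $T$, in which both the times and the points of $\Xi$ are distinct. Since $1/s_r\leq t$ on $T_r$,
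\[
 s_r^{-1}\|Cv_k\|^2\leq K_{\rho,N}\sum_{t\in T_r}t\|CA^tx\|^2.
\]
Apply \eqref{eq:cells}, with index $r+N-k$, to $v_k$. Multiply by $d_k/s_r^2$, sum over $k$, and use \eqref{eq:key}. Keeping only the term $k=N$ on the left, we get
\begin{equation}\label{eq:local}
 c\|E_L(I_r)x\|^2\leq\langle\Psi_r^+(L/s_r)x,x\rangle+K_{\rho,N}\sum_{t\in T_r}t\|CA^tx\|^2.
\end{equation}
Here $\Psi_r^+$ is the positive part of $\Psi$ at the scale $r$, and
$I_r=[(s_{r+2}+s_{r+1})/2,\,(s_{r+1}+s_r)/2]$.

The intervals $I_r$ cover $(0,s_1]$. By \eqref{eq:config}, each time belongs to at most $K_{\rho,N}$ of the sets $T_r$. Since $\Psi\leq0$ on $[\xi_0,1]$, the bounds \eqref{eq:right} and \eqref{eq:left} give
\[
 \sum_{r\geq0}\Psi_r^+(\lambda/s_r)\lesssim\rho^{-3}+K_\rho e^{-Nh},\qquad\lambda>0.
\]
Choose first $\rho$ and then $N$ large, and sum \eqref{eq:local} over $r$. With $P=E_L((0,s_1])$, we obtain
\[
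 \|Px\|^2\leq\frac1{4\kappa}\|x\|^2+K\sum_{t\in T}t\|CA^tx\|^2.
\]
This extends to all $x\in H$, because $P$ and $A^t$ vanish on $\ker A$ for $t>0$. Finally, the Stein identity and $\kappa e^{-2s_1}\leq1/4$ give
\[
 \|x\|^2\leq\|Cx\|^2+\kappa\|Ax\|^2\leq\|Cx\|^2+\kappa\|Px\|^2+\tfrac14\|x\|^2.
\]
The last two inequalities prove the proposition.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $\kappa>1$. If $w_0>0$, $M_\mu(R)=O(R)$ and $d(\mu)>D_\kappa$, then $\mu\in\Uw(\kappa)$. In particular, $\delta_0+\sum_{t\in T}t\delta_t\in\Uw(\kappa)$ for every separated set $T\subset[1,\infty)$ with $\Dlog(T)>D_\kappa$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:mass} gives the upper bound. For the lower bound, fix $D\in(D_\kappa,d(\mu))$, apply Lemma~\ref{lem:select} to $F(t)=\|CA^tx\|^2$, and then apply Proposition~\ref{prop:lower}. The constants are independent of the system and of $x$.
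\end{proof}

\subsection{Sharpness}

The extremal sets consist of long geometric runs separated by gaps. Each sampling time is assigned its own observation channel, in which two modes cancel at that time. Additional fast modes keep the channel small during all earlier runs. We allow one mode to be complex, since this also gives an obstruction for normal operators. For $q\in\mathbb C\setminus\{1\}$ with $\operatorname{Re}q\geq1$, put
\[
 \kappa(q)=\frac{|1+q|+2\sqrt{\operatorname{Re}q}}{|1+q|-2\sqrt{\operatorname{Re}q}}.
\]
Since $\kappa(e^h)=\coth^2(h/4)$, we have $\kappa(e^h)<\kappa$ exactly when $h>h_\kappa$.

\begin{lemma}\label{lem:model}
Let $\kappa'>\kappa(q)$ and $k\geq1$. There are a diagonal matrix $L_0$, whose eigenvalues are $1$, $q$ and $2k$ further positive numbers, a linear functional $C_0$, and vectors $v_1,v_q$ with disjoint coordinate supports, with the following properties. The continuous Gramian of $(L_0,C_0)$ has condition number at most $\kappa'$. For $\lambda\in\{1,q\}$, the function $\phi_\lambda(t)=C_0e^{-tL_0}v_\lambda$ satisfies
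\[
 |\phi_\lambda(t)|\leq\min\{2|e^{-\lambda t}|,K_kt^k\}\quad(t\geq0),\qquad
 |\phi_\lambda(t)|\geq\tfrac12|e^{-\lambda t}|\quad(t\geq1).
\]
\end{lemma}

\begin{proof}
Take the eigenvalues $1,q,Q,Q^2,\ldots,Q^{2k}$ with $Q$ large. Let $C_0$ take the value $\sqrt{2\operatorname{Re}\lambda}$ on the coordinate vector with eigenvalue $\lambda$. The Gramian has entries $2\sqrt{\operatorname{Re}\lambda\operatorname{Re}\lambda'}/(\bar\lambda+\lambda')$. As $Q\to\infty$, it tends to the direct sum of the block indexed by $\{1,q\}$ and an identity matrix. The limit has condition number $\kappa(q)$.

Let $X_1$ be a sum of independent exponential random variables with rates $Q,Q^3,\ldots,Q^{2k-1}$. Define $X_q$ in the same way with the even powers of $Q$, and put
\[
 \phi_\lambda(t)=\mathbb E\bigl[e^{-\lambda(t-X_\lambda)}\mathbf 1_{\{X_\lambda\leq t\}}\bigr].
\]
This is a convolution of $k+1$ exponentials with distinct rates, and hence a linear combination of them. Its coefficients determine $v_\lambda$. We have $|\phi_\lambda(t)|\leq\mathbb P(X_\lambda\leq t)\leq K_kt^k$. The other two bounds hold for large $Q$, because $\mathbb Ee^{|\lambda|X_\lambda}\to1$.
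\end{proof}

\begin{proposition}\label{prop:runs}
Let $\kappa>\kappa(q)$, $h>\log\operatorname{Re}q$ and $\eta>0$. There are $m\geq1$ and $n\in\mathbb N$ such that, with $P=(1+\eta)nh$, the set
\[
 \Lambda=\{me^{lP+ih}:l\in\mathbb Z,\ 0\leq i<n\}
\]
has the following property. For every $\epsilon>0$, there are a diagonal matrix $L$ with eigenvalues on the rays through $1$ and $q$, a matrix $C$, and a vector $x\neq0$ such that $\cond(S_c)<\kappa$ and
\[
 \sum_{t\in\Lambda}t\|Ce^{-tL}x\|^2\leq\epsilon\langle S_cx,x\rangle.
\]
\end{proposition}

\begin{proof}
Fix $\kappa'\in(\kappa(q),\kappa)$ and a small $\epsilon_0>0$, depending only on $\kappa,\kappa',h$. Put $r=\operatorname{Re}q$. Since $r<e^h$, there are $\beta,\gamma>0$ with
\[
 r(1-e^{-h})+\gamma\leq\beta\leq e^h-1-\gamma.
\]
We shall choose $m$, then the integer $k$ in Lemma~\ref{lem:model}, and then $n$. Define
\[
 g(u)=e^{u/2}\frac{\phi_1(me^u)}{\phi_1(m)},\qquad
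 f(u)=g(u)-e^{u/2}\frac{\phi_q(me^u)}{\phi_q(m)}.
\]
Then $f(0)=0$, $g(0)=1$, and
\[
 |f(u)|+|g(u)|\leq
 \begin{cases}
 12e^{u/2-m(e^u-1)},&u\geq0,\\
 \min\{12e^{mr(1-e^u)},\,K_{k,m}e^{ku}\},&u\leq0.
 \end{cases}
\]
For $\nu=(l,i)$, put $u_\nu=lP+ih$, $t_\nu=me^{u_\nu}$ and $b_\nu=e^{-m\beta i}$. For $\nu'=(l',i')$, write $u=u_{\nu'}-u_\nu$ and set
\[
 U_{\nu\nu'}=e^{m\beta(i'-i)}f(u),\qquad W_{\nu\nu'}=e^{m\beta(i'-i)}g(u).
\]
We claim that the parameters can be chosen so that
\begin{equation}\label{eq:offdiag}
 |U_{\nu\nu'}|+|W_{\nu\nu'}|\leq\epsilon_0e^{-|u|},\qquad\nu\neq\nu'.
\end{equation}
Note that $|u|\geq h$. If $u>0$, then $i'-i\leq u/h$ and $e^u-1\geq(e^h-1)u/h$. If $u<0$ and $l=l'$, then $i'-i=u/h$ and $1-e^u\leq(1-e^{-h})|u|/h$. In both cases, the left side of \eqref{eq:offdiag} is at most $12e^{|u|/2-m\gamma|u|/h}$. This suffices for large $m$, independently of $k$ and $n$. If $u<0$ and $l\neq l'$, then $|u|\geq\eta nh$, and hence $i'-i\leq|u|/(\eta h)$. For $k\geq2+m\beta/(\eta h)$, the left side is at most $K_{k,m}e^{-2|u|}$. Taking $n$ large proves \eqref{eq:offdiag}.

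For $N\geq1$, let $\mathcal N=\{(l,i):0\leq l<N,\ 0\leq i<n\}$, and form the direct sums over $\nu\in\mathcal N$
\[
 L=\bigoplus e^{-u_\nu}L_0,\qquad
 C_1=\bigoplus e^{-u_\nu/2}C_0,\qquad
 x=\bigoplus b_\nu\Bigl(\frac{v_1}{\phi_1(m)}-\frac{v_q}{\phi_q(m)}\Bigr).
\]
The continuous Gramian of $(L,C_1)$ is a direct sum of copies of that of $(L_0,C_0)$. Let $\Pi$ be the coordinate projection onto the support of $v_1$ in each summand. For every $\nu'$, inside or outside $\mathcal N$,
\begin{equation}\label{eq:columns}
 e^{u_{\nu'}/2}C_1e^{-t_{\nu'}L}x=b_{\nu'}(U_{\nu\nu'})_{\nu\in\mathcal N},\qquad
 e^{u_{\nu'}/2}C_1\Pi e^{-t_{\nu'}L}x=b_{\nu'}(W_{\nu\nu'})_{\nu\in\mathcal N}.
\end{equation}
Let $U,W$ be the square matrices indexed by $\mathcal N$. By \eqref{eq:offdiag} and the Schur test, both $\|U\|$ and $\|W-I\|$ are at most $2\epsilon_0/(e^h-1)$. Put
\[
 C=C_1-UW^{-1}C_1\Pi .
\]
Since $\Pi$ commutes with $L$, the map $v\mapsto C_1e^{-tL}v$ into $L^2(0,\infty)$ is changed by at most $\|UW^{-1}\|$ times its norm. For small $\epsilon_0$, the continuous Gramian of $(L,C)$ therefore has condition number less than $\kappa$, and $\langle S_cx,x\rangle\geq cN$ with $c$ independent of $N$.

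By \eqref{eq:columns}, $Ce^{-t_{\nu'}L}x=0$ for $\nu'\in\mathcal N$. By \eqref{eq:offdiag}, the other times contribute at most
\[
 K\sum_{\nu'\notin\mathcal N}\sum_{\nu\in\mathcal N}e^{-2|u_{\nu'}-u_\nu|},
\]
which is bounded independently of $N$. It remains to take $N$ large.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\kappa>1$ and $0<D<D_\kappa$. There is a separated set $T\subset\mathbb N$ with $\Dlog(T)>D$ such that no design in $\Uw(\kappa)$ is supported in the union of $T$ and a finite set.
\end{theorem}

\begin{proof}
Choose a real $q$ and $h,\eta>0$ with $h_\kappa<\log q<h$ and $(1+\eta)h<1/D$. Take $\Lambda$ from Proposition~\ref{prop:runs}, and let $T=\{\lceil t\rceil:t\in\Lambda,\ t\geq t_*\}$. For large $t_*$, this set is separated and has lower logarithmic density $n/P>D$.

Suppose that $\mu\in\Uw(\kappa)$ is supported in the union of $T$ and a finite set. Then $w_t\leq Kt$ on $T$ by Lemma~\ref{lem:mass}, and $G_\mu\geq cS$ for every positive system with $\cond(S)\leq\kappa$. Given $\epsilon$, take $L,C,x$ from the proposition. Put $\epsilon_j=e^{-jP}$, and consider the positive systems $(e^{-\epsilon_jL},\epsilon_j^{1/2}C)$. Their Gramians are Riemann sums converging to $S_c$, so their condition numbers are eventually less than $\kappa$. Each fixed time contributes $O(\epsilon_j)$ to the sampled energy. Since $\epsilon_j\Lambda=\Lambda$, dominated convergence gives
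\[
 c\langle S_cx,x\rangle\leq\limsup_{j\to\infty}\sum_tw_t\epsilon_j\|Ce^{-\epsilon_jtL}x\|^2
 \leq K\sum_{t\in\Lambda}t\|Ce^{-tL}x\|^2\leq K\epsilon\langle S_cx,x\rangle.
\]
This is impossible for small $\epsilon$.
\end{proof}

\begin{remark}\label{rem:sharp}
The construction has two further consequences.
\begin{enumerate}
\item Take $h_\kappa<\log q<h$, any $n\geq1$, and only the run $l=0$. The fast modes are then unnecessary, and we may use $\phi_\lambda(t)=e^{-\lambda t}$. We obtain an observation with $n$ zeros, $\cond(S_c)<\kappa$, and spectrum in $[e^{-(n-1)h},e^h]$. Letting $h\downarrow h_\kappa$ shows that \eqref{eq:zeros} is sharp for every $n$.
\item Take $q=1+iM$ with $M>0$, and let $\kappa>\kappa(q)$. Every $h>0$ is now allowed. The proof of Theorem~\ref{thm:sharp} gives separated sets of arbitrarily large lower logarithmic density that carry no common design for the normal systems with $\cond(S)\leq\kappa$ and $|\arg\lambda|\leq M(-\log|\lambda|)$ on the nonzero spectrum.
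\end{enumerate}
\end{remark}

\section{Fully universal designs}
\label{sec:full}

Theorem~\ref{thm:sufficient} gives the sufficiency in \eqref{eq:main}. For the necessity, it is enough to test single orbits. For $h>0$, define a system $\Sigma_h$ on $\ell^2(\mathbb N_0)$, with $Y=\mathbb C$, by
\[
 Ae_j=e^{-\lambda_j}e_j,\qquad Ce_j=\lambda_j^{1/2},\qquad\lambda_j=e^{-jh}.
\]
The eigenvalues form an interpolating sequence in the unit disk, and $|Ce_j|^2\asymp1-e^{-2\lambda_j}$. The Gramian is therefore bounded and invertible \cite{SS,ACMT}.

\begin{proposition}\label{prop:necessary}
If $\mu$ samples $\Sigma_h$, then $M_\mu(R)=O(R)$ and $d(\mu)\geq1/h$.
\end{proposition}

\begin{proof}
Implied constants depend only on $\mu$ and $h$. The upper frame bound on $e_j$ gives $\lambda_jM_\mu(1/\lambda_j)\lesssim1$, which proves the mass bound.

Let $0<\delta<1/4$. Call the cell $[e^{i\delta},e^{(i+1)\delta}]$, $i\geq0$, \emph{heavy} if its mass is at least $\delta^3e^{i\delta}$. Let $X$ be a maximal $2\delta$-separated set of left endpoints of heavy cells. Then $\mu$ charges $X$, and every point of a heavy cell lies within logarithmic distance $2\delta$ of $X$.

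Let $R\geq1$, $p\geq2$ and $\ell>2p$. Suppose that a unit vector $x$ is supported on the indices with $e^pR<e^{jh}\leq e^{\ell-p}R$, and that $y$ vanishes on $X\cap(R,e^\ell R]$. Put $\Phi(u)=\sum_j|x_j|e^{-|u-jh|/2}$. Then
\[
 t^{1/2}\bigl(|y(t)|+t|y'(t)|\bigr)\lesssim\Phi(\log t),\qquad
 \Phi(u')\leq e^{|u-u'|/2}\Phi(u),\qquad\int_{\mathbb R}\Phi^2\lesssim1.
\]
We split $\int|y|^2\,d\mu$ into three parts. By the support of $x$ and the mass bound, the times outside $(eR,e^{\ell-1}R]$ contribute $O(e^{-p})$; on $[0,1]$ we use $|y|\leq\sum_j|x_j|\lambda_j^{1/2}$. The cells that are not heavy contribute at most a constant times $\sum_i\delta^3\Phi(i\delta)^2\lesssim\delta^2$. Every remaining time $t$ is within logarithmic distance $2\delta$ of a zero of $y$. Hence $|y(t)|\lesssim\delta t^{-1/2}\Phi(\log t)$, and these times contribute $O(\delta^2)$.

Thus $\langle G_\mu x,x\rangle\lesssim e^{-p}+\delta^2$. Fix $p$ large and $\delta$ small, so that this contradicts the lower frame bound. No such $x$ exists, and counting dimensions gives
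\[
 \#(X\cap(R,e^\ell R])\geq\frac{\ell-2p}h-1.
\]
Consequently, $\Dlog(X)\geq1/h$.
\end{proof}

\begin{theorem}\label{thm:full}
For a design $\mu$, the following are equivalent.
\begin{enumerate}
\item $\mu$ is fully universal.
\item $w_0>0$, and $\mu$ samples $\Sigma_h$ for every $h>0$.
\item $w_0>0$, $M_\mu(R)=O(R)$, and $d(\mu)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:mass} and the definition of $\Uw$ give (1)$\Rightarrow$(2). Proposition~\ref{prop:necessary} gives (2)$\Rightarrow$(3), and Theorem~\ref{thm:sufficient} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{corollary}\label{cor:support}
A locally finite set $T\subset[0,\infty)$ is the support of a fully universal design if and only if $0\in T$ and $T$ has separated subsets of arbitrarily large lower logarithmic density.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:full} and Lemma~\ref{lem:select}. Conversely, choose separated sets $T_n\subset T\cap[1,\infty)$ with $\Dlog(T_n)\geq n$. The measure $\nu_n=\sum_{t\in T_n}t\delta_t$ satisfies $M_{\nu_n}(R)\leq K_nR$. Add to $\sum_n2^{-n}K_n^{-1}\nu_n$ a finite measure with support $T$. The resulting design has at most linear mass and charges every $T_n$.
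\end{proof}

\begin{corollary}\label{cor:muntz}
If $w_0>0$ and $M_\mu(R)/R$ has a finite positive limit, then $\mu\in\Uw$.
\end{corollary}

\begin{proof}
For each $\delta>0$, the quotient $\mu([t,e^\delta t])/t$ has a positive limit. Hence $\mu$ charges a tail of the sequence $(e^{2j\delta})$, and $d(\mu)\geq1/(2\delta)$.
\end{proof}

\section{Ritt operators}
\label{sec:ritt}

The preceding proofs use the spectral theorem throughout. We now show by another method that the criterion of Theorem~\ref{thm:full} also governs operators that need not be normal.

Let $(A,C)$ be a system with $A$ a Ritt operator. We pass to the equivalent norm $\langle Sx,x\rangle^{1/2}$. Then $S=I$, the operator $A$ is a strongly stable contraction, and
\[
 (\mathcal Ov)(z)=\sum_{r\geq0}z^rCA^rv
\]
defines an isometry from $H$ into the Hardy space $H^2(Y)$. Choose $M_0\geq1$ with $\|A^n(I-A)\|\leq M_0/n$. Factoring $A^n$ into $k$ parts when $n\geq k$, and using the Stein identity, we get
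\begin{equation}\label{eq:ritt}
 \|A^n(I-A)^k\|\leq(2M_0k/n)^k\quad(n,k\geq1),\qquad\|Cv\|^2\leq2\|v\|\,\|(I-A)v\|.
\end{equation}
Write $\Delta y(n)=y(n+1)-y(n)$, so that $\Delta^ky(n)=CA^n(A-I)^kx$.

We use the following theorem of Le Merdy \cite[Section~8]{LM}. For a Ritt contraction on a Hilbert space, there are a constant $K_A$ and a Stolz domain $\Omega$, that is, the interior of the convex hull of $1$ and a disk $\{|z|<r_0\}$ with $r_0<1$, such that
\begin{equation}\label{eq:LM}
 \|\psi(A)\|\leq K_A\sup_\Omega|\psi|,\qquad
 \sum_{n\geq1}n\|A^{n-1}(I-A)x\|^2\leq K_A\|x\|^2
\end{equation}
for all polynomials $\psi$ and all $x\in H$. The first bound extends to $\psi\in H^\infty$ of the unit disk, since $\psi(A)$ is the strong limit of $\psi(rA)$ as $r\uparrow1$. If $\psi$ has real Taylor coefficients, then $\mathcal O\psi(A)v=P_+(\bar\psi\,\mathcal Ov)$, where $P_+$ is the orthogonal projection onto $H^2(Y)$.

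\subsection{Samples of the resolvent}

For $0<s\leq1$, put $z_s=(1-s)/(1+s)$. A finite density of these points suffices to sample the functions $\mathcal Ov$. The proof uses a multiplier between two model spaces, as in \cite{Crofoot}.

\begin{lemma}\label{lem:resolvent}
There is an integer $D_0$, depending only on $A$, with the following property. Let $\ell\in\mathbb N$, and let $\mathcal S\subset(0,1]$ be $\delta$-separated, with at least $D_0\ell+1$ points in each interval $(e^{-(i+1)\ell},e^{-i\ell}]$, $i\geq0$. Then
\[
 \|v\|^2\leq K\sum_{s\in\mathcal S}s\|(\mathcal Ov)(z_s)\|^2,\qquad v\in H,
\]
where $K$ depends only on $D_0,\ell,\delta$.
\end{lemma}

\begin{proof}
Put $w=(1-z)/(1+z)$. On $\Omega$, this variable stays in a bounded sector $|\arg w|\leq\theta_0<\pi/2$. Hence there is $\theta<1$ with $\prod_{j\geq0}|(w-e^{-j})/(w+e^{-j})|\leq\theta$ on $\Omega$. Choose $D_0$ with $K_A\theta^{D_0}\leq1/2$.

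We may assume that the $i$th interval contains exactly $D_0\ell+1$ points $s$. We associate with them the same number of points $\zeta>0$. These are the numbers $e^{-j}$, $i\ell\leq j<(i+1)\ell$, each repeated $D_0$ times, and one further number chosen so that $\prod\zeta=\prod s$. All these numbers are comparable to $e^{-i\ell}$. Taking all intervals together, define
\[
 \Theta=\prod\frac{w-s}{w+s},\qquad
 \Theta_0=\prod\frac{w-\zeta}{w+\zeta},\qquad
 \phi=\prod\frac{w+\zeta}{w+s}.
\]
The functions $\Theta$ and $\Theta_0$ are Blaschke products, and $\|\Theta_0(A)\|\leq1/2$. The factor of $\phi$ that comes from the $i$th interval equals one at $w=0$ and at $w=\infty$. For $\operatorname{Re}w\geq0$, the logarithm of its modulus is therefore $O(\min\{|w|e^{i\ell},|w|^{-1}e^{-i\ell}\})$. Thus $\phi$ and $1/\phi$ are bounded in terms of $D_0$ and $\ell$. On the unit circle we have $\bar w=-w$, and hence $\bar\phi\Theta=\phi\Theta_0$.

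Write $\mathcal Ov=\Theta F+G$ with $F\in H^2(Y)$ and $G\perp\Theta H^2(Y)$, and put $u=\phi(A)v$. Then $\mathcal Ou=\Theta_0\phi F+P_+(\bar\phi G)$. Consequently,
\[
 \tfrac34\|u\|^2\leq\|u\|^2-\|\Theta_0(A)u\|^2
 =\dist(\mathcal Ou,\Theta_0H^2(Y))^2\leq\|\phi\|_\infty^2\|G\|^2.
\]
Also $\|v\|\leq\|1/\phi\|_\infty\|u\|$. The pseudohyperbolic distance between $z_s$ and $z_{s'}$ is $|s-s'|/(s+s')$, so $(z_s)$ satisfies Carleson's condition with a constant depending only on $\delta$. The Shapiro--Shields theorem \cite{SS}, applied to each coordinate, gives
$\|G\|^2\leq K\sum_s(1-z_s^2)\|(\mathcal Ov)(z_s)\|^2$.
Since $1-z_s^2\leq4s$, the lemma follows.
\end{proof}

\subsection{From resolvent samples to time samples}

The next lemma controls a high difference of $y$ on the whole future of a time $\tau$. Apart from the samples, it requires information on a short interval after $\tau$.

\begin{lemma}\label{lem:future}
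Let $0<\beta<1$ and $\delta,K_0>0$. There are an integer $m\geq2$ and a constant $K$ such that, for every $(\delta,D_0+1,K_0)$-set $T\subset\mathbb N$, every integer $\tau\geq m^2$ and every $x\in H$,
\[
 \tau^{2m}\|A^\tau(I-A)^mx\|^2\leq
 K\max_{\substack{0\leq i\leq m\\ \tau\leq u\leq(1+\beta)\tau}}\tau^{2i+1}\|\Delta^iy(u)\|^2
 +K\sum_{\substack{t\in T\\t\geq2\tau}}\Bigl(\frac\tau t\Bigr)^{2m}t\|y(t)\|^2.
\]
\end{lemma}

\begin{proof}
Put $v=A^\tau(A-I)^mx$ and $g(r)=CA^rv=\Delta^my(\tau+r)$. Let $\mathcal S=\mathcal S_1\cup\mathcal S_2$, where
\[
 \mathcal S_1=\{e^{-i/(D_0+1)}:i\geq0\}\cap[m/\tau,1],\qquad
 \mathcal S_2=\Bigl\{\frac m{2(t-\tau)}:t\in T,\ t\geq2\tau\Bigr\}.
\]
For $t\geq2\tau$, the map $t\mapsto t-\tau$ increases logarithmic distances and changes $\log t$ by at most $\log2$. Hence $\mathcal S$ is separated, and every subinterval of $(0,1]$ of logarithmic length $\ell$ contains at least $(D_0+1)\ell-K_1$ of its points. The separation constant and $K_1$ are independent of $m,\tau,T$. Lemma~\ref{lem:resolvent}, with $\ell\geq K_1+1$, therefore applies with a constant independent of $m,\tau,T$. With the same independence, the Schur test for the matrix $\sqrt{ss'}/(s+s')$ gives
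\begin{equation}\label{eq:schur}
 \sum_{s\in\mathcal S}s\Bigl(\sum_{r\geq0}e^{-sr/2}a_r\Bigr)^2\leq K\sum_{r\geq0}a_r^2,\qquad a_r\geq0.
\end{equation}

For $s\in\mathcal S_1$, put $k_s(r)=z_s^r\mathbf 1_{\{r\leq\beta\tau\}}$. For $s=m/(2n)\in\mathcal S_2$, where $n=t-\tau\geq m^2$, put
\[
 k_s(r)=\prod_{i=1}^{m-1}\Bigl(1-\frac r{n-i}\Bigr)_+.
\]
In both cases,
\[
 |k_s(r)-z_s^r|\leq\epsilon_me^{-sr/2},\qquad\text{where }\epsilon_m\to0\text{ as }m\to\infty,
\]
uniformly in $s,r,\tau$. On $\mathcal S_1$, this follows from $z_s^r\leq e^{-2sr}$ and $s\beta\tau\geq m\beta$. On $\mathcal S_2$, both terms are at most $e^{-sr}$, and both equal $e^{-2sr}+o(1)$ uniformly for bounded $sr$. Fix $m$ so large that, by \eqref{eq:schur}, the error can be absorbed in Lemma~\ref{lem:resolvent}. We obtain
\[
 \|v\|^2\leq K\sum_{s\in\mathcal S}s\Bigl\|\sum_{r\geq0}k_s(r)g(r)\Bigr\|^2.
\]

By \eqref{eq:schur}, the sum over $\mathcal S_1$ is at most $K\sum_{r\leq\beta\tau}\|\Delta^my(\tau+r)\|^2$. For $s\in\mathcal S_2$, we use the discrete Taylor formula
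\begin{equation}\label{eq:taylor}
 y(\tau+n)=\sum_{i<m}\binom ni\Delta^iy(\tau)+\sum_{r=0}^{n-m}\binom{n-1-r}{m-1}\Delta^my(\tau+r).
\end{equation}
Its remainder equals $\binom{n-1}{m-1}\sum_rk_s(r)g(r)$. The term indexed by $s$ is thus at most
\[
 Kt^{1-2m}\Bigl(\|y(t)\|^2+\sum_{i<m}t^{2i}\|\Delta^iy(\tau)\|^2\Bigr).
\]
For $i<m$, separation gives $\sum_{t\in T,\,t\geq2\tau}t^{1-2m+2i}\leq K\tau^{1-2m+2i}$. Multiplying by $\tau^{2m}$ completes the proof.
\end{proof}

For an integer $m\geq1$, define
\[
 \mathcal E_j=2^{jm}\|A^{2^j}(I-A)^mx\|,\qquad j\geq0.
\]
Note that $\mathcal E_{j+1}\leq2^m\mathcal E_j$. When the short interval contains many sampling times, the first term in Lemma~\ref{lem:future} is small relative to $\mathcal E_{j-1}$, up to sampled values.

\begin{lemma}\label{lem:cluster}
There is $\beta\in(0,1)$, depending only on $M_0$ and with $1/\beta\in\mathbb N$, such that the following holds for all $m\geq1$ and $\delta_1>0$. Let $2^j\leq\tau<2^{j+1}$ with $j\geq j_0$, and let $\tau=t_1<\cdots<t_n\leq(1+\beta)\tau$ be $\delta_1$-separated integers, where $n>m$. Then, for $0\leq i\leq m$ and integers $u\in[\tau,(1+\beta)\tau]$,
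\[
 \tau^{i+1/2}\|\Delta^iy(u)\|\leq Ke^{-n/(m+1)}\mathcal E_{j-1}+K'\tau^{1/2}\max_l\|y(t_l)\|.
\]
Here $K$ depends only on $M_0$ and $m$, while $K'$ and $j_0$ may also depend on $\delta_1$.
\end{lemma}

\begin{proof}
For $r\geq\tau$ and $k\geq m$, the first bound in \eqref{eq:ritt} gives $\|A^r(I-A)^kx\|\leq(8M_0k/\tau)^k\mathcal E_{j-1}$. The second bound then gives
\begin{equation}\label{eq:differences}
 \|\Delta^ky(r)\|\leq(M_1k/\tau)^k\tau^{-1/2}\mathcal E_{j-1},
\end{equation}
where $M_1\geq1$ depends only on $M_0$. Choose $\beta\leq1/(2e^2M_1)$.

Interpolate $y$ at $t_1,\ldots,t_n$ by a polynomial of degree less than $n$. On $[\tau,(1+2\beta)\tau]$, this polynomial is bounded by $K'\max_l\|y(t_l)\|$, because the nodes are $\delta_1\tau$ apart and $n\leq1+1/\delta_1$. A divided difference of order $n$ at integer nodes is a convex combination of those at consecutive integers \cite{deBoor}, which equal $\Delta^ny(r)/n!$. By Newton's error formula, \eqref{eq:differences} and $n!\geq(n/e)^n$,
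\begin{equation}\label{eq:values}
 \max_{\tau\leq r\leq(1+2\beta)\tau}\|y(r)\|\leq e^{-n}\tau^{-1/2}\mathcal E_{j-1}+K'\max_l\|y(t_l)\|.
\end{equation}

Put $\eta=e^{-n/(m+1)}$ and $p=\lfloor\eta\beta\tau/m\rfloor$. Since $n$ is bounded in terms of $\delta_1$, we have $p\geq1$ if $j_0$ is large. Consider the polynomial $Q(r)=\sum_{i\leq m}\binom ri\Delta^iy(u)$. By \eqref{eq:taylor}, with $m+1$ in place of $m$,
\[
 \|Q(lp)\|\leq\|y(u+lp)\|+(mp)^{m+1}\sup_{r\geq\tau}\|\Delta^{m+1}y(r)\|,\qquad0\leq l\leq m.
\]
Lagrange interpolation at these $m+1$ points bounds $p^iQ^{(i)}$ on $[0,mp]$, and $\Delta^iy(u)=\Delta^iQ(0)$ is an average of $Q^{(i)}$ over $[0,i]$. With \eqref{eq:differences} and \eqref{eq:values}, we obtain
\[
 (\eta\tau)^i\|\Delta^iy(u)\|\leq K\eta^{m+1}\tau^{-1/2}\mathcal E_{j-1}+K'\max_l\|y(t_l)\|.
\]
Multiplying by $\eta^{-i}\tau^{1/2}$ proves the claim.
\end{proof}

The final argument uses the infinite density twice. A first subset of the support determines the order $m$. A second, much denser subset overcomes the constants that depend on $m$.

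\begin{theorem}\label{thm:ritt}
Let $\mu$ be a design supported on $\mathbb N_0$ with $w_0>0$. Then $\mu\in\Uw$ if and only if, for every system $(A,C)$ with $A$ a Ritt operator, there is $N$ such that $\mu+\sum_{n=0}^N\delta_n$ samples $(A,C)$.
\end{theorem}

\begin{proof}
Positive contractions are Ritt operators, and finitely many atoms affect neither $d(\mu)$ nor the condition $M_\mu(R)=O(R)$. Thus the stated property implies $\mu\in\Uw$, by Proposition~\ref{prop:necessary} and Theorem~\ref{thm:full}.

Conversely, suppose that $M_\mu(R)=O(R)$ and $d(\mu)=\infty$, and normalize the system as above. The discrete form of \eqref{eq:sobolev} and the second bound in \eqref{eq:LM} give
\[
 \langle G_\mu x,x\rangle\lesssim\|x\|^2+\sum_{j\geq0}4^j\|A^{2^j}(I-A)x\|^2\lesssim\|x\|^2.
\]

For the lower bound, take $\beta$ from Lemma~\ref{lem:cluster}. Apply Lemma~\ref{lem:select} to $F=\|y\|^2$ with $D=D_0+1$, obtaining a set $T_0$, and take $m$ from Lemma~\ref{lem:future}. Apply Lemma~\ref{lem:select} again, with a large density $D_1$ to be chosen, obtaining a set $T_1$. The parameters of both sets are independent of $x$. Put
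\[
 n_j=\#(T_1\cap[2^j,2^{j+1})),\qquad
 \sigma_j^2=\sum_{\substack{t\in T_0\cup T_1\\t\geq2^j}}(2^j/t)^{2m}\,t\|y(t)\|^2.
\]
Then $\sum_j\sigma_j^2\lesssim\langle G_\mu x,x\rangle$.

Divide $[2^j,2^{j+1})$ into $1/\beta$ equal intervals. One of them contains $n\geq\beta n_j$ points of $T_1$. If $n>m$, let $\tau$ be the first of these points. Since $\mathcal E_{j+1}\leq2^m\tau^m\|A^\tau(I-A)^mx\|$, Lemmas~\ref{lem:future} and~\ref{lem:cluster} give
\begin{equation}\label{eq:recursion}
 \mathcal E_{j+1}\leq K_1e^{-cn_j}\mathcal E_{j-1}+K'\sigma_j,\qquad j\geq j_1,\quad c=\frac\beta{m+1}.
\end{equation}
If $n\leq m$, then $cn_j\leq1$, and \eqref{eq:recursion} holds as soon as $K_1\geq4^me$. The constants $K_1$ and $c$ do not depend on $D_1$, although $K'$ and $j_1$ may. Fix $D_1$ so that $K_12^{-cD_1}\leq1/2$.

By \eqref{eq:count}, $n_{j+1}+\cdots+n_{j+2l}\geq2lD_1\log2-K_2$ for all $j$ and $l$. The indices of one parity carry at least half of this sum. Iterate \eqref{eq:recursion} along that parity, and use $\mathcal E_{i+1}\leq2^m\mathcal E_i$ for the one remaining step. For $j\geq j_1$, this gives
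\[
 \mathcal E_{j+2l+1}\leq2^{m-l}e^{cK_2}\mathcal E_j+K_l\sum_{i=j+1}^{j+2l}\sigma_i.
\]
Fix $l$ so that the coefficient of $\mathcal E_j$ is at most $1/2$, and solve this recursion in $\ell^2$. Each of the finitely many initial terms is at most a constant times $\|(I-A)x\|$. Hence
\[
 \sum_{j\geq0}\mathcal E_j^2\lesssim\langle G_\mu x,x\rangle+\|(I-A)x\|^2.
\]

For a sequence $u(n)\to0$ and $i\geq0$, the dual Hardy inequality gives
$\sum_n(n+1)^{2i}\|u(n)\|^2\leq4\sum_n(n+1)^{2i+2}\|\Delta u(n)\|^2$.
Applying it $m$ times, we find
\[
 \|x\|^2=\sum_{n\geq0}\|y(n)\|^2\lesssim\sum_{n\geq0}(n+1)^{2m}\|\Delta^my(n)\|^2
 \lesssim\|(I-A)x\|^2+\sum_{j\geq0}\mathcal E_j^2.
\]
Therefore $\|x\|^2\lesssim\langle G_\mu x,x\rangle+\|(I-A)x\|^2$. Finally,
\[
 \|(I-A)x\|^2=\sum_{n<N}\|\Delta y(n)\|^2+\|A^N(I-A)x\|^2
 \leq4\sum_{n=0}^N\|y(n)\|^2+\frac{M_0^2}{N^2}\|x\|^2.
\]
For large $N$, the last term can be absorbed, and the lower frame bound follows.
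\end{proof}

\begin{remark}
The initial times cannot be omitted. The design $\sum_{n\geq0}\delta_{2n}$ is fully universal by Corollary~\ref{cor:muntz}. For the Ritt system $A=\operatorname{diag}(1/2,-1/2)$, $C=(1,1)$, all its samples of the state $(1,-1)$ vanish.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ACCMP} A. Aldroubi, C. Cabrelli, A. F. \c{C}akmak, U. Molter and A. Petrosyan, Iterative actions of normal operators, \emph{J. Funct. Anal.} 272 (2017), 1121--1146.

\bibitem{ACKM} A. Aldroubi, C. Cabrelli, I. Krishtal and U. Molter, Dynamical sampling: a survey, \emph{La Matematica} 5 (2026), Article 37.

\bibitem{ACMT} A. Aldroubi, C. Cabrelli, U. Molter and S. Tang, Dynamical sampling, \emph{Appl. Comput. Harmon. Anal.} 42 (2017), 378--401.

\bibitem{Bar} Yu. Baryshnikov, GUEs and queues, \emph{Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem{Beurling} A. Beurling, \emph{Collected Works, Vol.~2: Harmonic Analysis}, Birkh\"auser, Boston, 1989.

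\bibitem{deBoor} C. de Boor, Divided differences, \emph{Surv. Approx. Theory} 1 (2005), 46--69.

\bibitem{CCPS} S. H. Chan, H. Chen, I. Pak and D. Soskin, Correlation inequalities for Schur positivity, arXiv:2606.06688.

\bibitem{CHPS} O. Christensen, M. Hasannasab, F. M. Philipp and D. Stoeva, The mystery of Carleson frames, \emph{Appl. Comput. Harmon. Anal.} 72 (2024), 101659.

\bibitem{Crofoot} R. B. Crofoot, Multipliers between invariant subspaces of the backward shift, \emph{Pacific J. Math.} 166 (1994), 225--246.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{GRS} K. Gr\"ochenig, J. L. Romero and J. St\"ockler, Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions, \emph{Invent. Math.} 211 (2018), 1119--1148.

\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, \emph{Amer. J. Math.} 79 (1957), 87--120.

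\bibitem{IZ} C. Itzykson and J.-B. Zuber, The planar approximation. II, \emph{J. Math. Phys.} 21 (1980), 411--421.

\bibitem{KT} A. Khare and T. Tao, On the sign patterns of entrywise positivity preservers in fixed dimension, \emph{Amer. J. Math.} 143 (2021), 1863--1929.

\bibitem{KMM} I. Krishtal, J. Mashreghi and B. Miller, Sectorial finitely generated dynamical frames, arXiv:2609.22523.

\bibitem{KM} I. Krishtal and B. Miller, Demystifying Carleson frames, \emph{Appl. Comput. Harmon. Anal.} 80 (2026).

\bibitem{KMblock} I. Krishtal and B. Miller, Block diagonal Carleson frames, arXiv:2607.18491.

\bibitem{Landau} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \emph{Acta Math.} 117 (1967), 37--52.

\bibitem{LM} C. Le Merdy, $H^\infty$ functional calculus and square function estimates for Ritt operators, \emph{Rev. Mat. Iberoam.} 30 (2014), 1149--1190.

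\bibitem{OC} J. Ortega-Cerd\`a, Sampling measures, \emph{Publ. Mat.} 42 (1998), 559--566.

\bibitem{Oussa} V. Oussa, What time reveals. Open problems in dynamical sampling posed by Akram Aldroubi, arXiv:2612.42389.

\bibitem{RW} D. L. Russell and G. Weiss, A general necessary condition for exact observability, \emph{SIAM J. Control Optim.} 32 (1994), 1--23.

\bibitem{SS} H. S. Shapiro and A. L. Shields, On some interpolation problems for analytic functions, \emph{Amer. J. Math.} 83 (1961), 513--532.

\bibitem{WuDensity} J. Wu, Density and spectral criteria for universal nonuniform sampling of positive operator orbits, arXiv:2609.06525.

\bibitem{WuUniversal} J. Wu, Universal weighted sampling of positive and normal operator orbits, arXiv:2610.11888.

\bibitem{WuOptimal} J. Wu, Optimal weighted sampling of positive and normal operator orbits, arXiv:2610.31278.

\end{thebibliography}

\end{document}
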